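\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{A Helly theorem for arbitrary buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Helly number of a building is the least $h$ such that a finite family of simplices lies in an apartment as soon as any $h$ of its members do. We determine it for every thick building of finite rank. If $r$ is the largest rank of a connected spherical subdiagram of the Coxeter diagram, then $h=r+2$, unless all such subdiagrams of rank $r$ have type $D_r$ ($r\ge4$) or $E_6$, in which case $h=r+1$. This extends a theorem of Kashyap, Kaveh, Manon and Tsvelikhovskiy from the Bruhat-Tits building of $\GL(m)$ to those of all types. It also settles the two cases, $D_r$ and $E_6$, that were open for complex reductive groups. The proof studies the images of a point under all retractions onto an apartment.
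\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal O$ be a discrete valuation ring with fraction field $K$. An $\mathcal O$-lattice in $K^m$ is \emph{adapted} to a basis of $K^m$ if it is generated by multiples of the basis vectors. Starting from Klyachko's theorem on subspaces \cite[Theorem~6.1.2]{Klyachko}, Kashyap, Kaveh, Manon and Tsvelikhovskiy recently proved the following.

\begin{theorem}[{\cite[Theorem~1.2]{KKMT}}]\label{thm:KKMT}
Finitely many lattices in $K^m$ have a common adapted basis provided that any $m+1$ or fewer of them have one.
\end{theorem}

This is a statement about apartments. The \emph{Helly number} $h(\Delta)$ of a building $\Delta$ is the least positive integer $h$ with the following property: if all subfamilies with at most $h$ members of a finite family of simplices lie in apartments, then so does the whole family. For $m\ge2$ the bound in Theorem~\ref{thm:KKMT} is attained, so the Bruhat-Tits building of $\GL_m(K)$ has Helly number $m+1$. Huang and Kaveh \cite[Problem~6.4]{HK} posed the problem of finding a sharp upper bound for the Helly number of an arbitrary building.

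In this paper, we solve this problem and compute $h(\Delta)$ for all thick buildings.

\subsection*{Buildings of Arbitrary Type}
Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty. Our buildings are simplicial and, unless stated otherwise, carry their complete apartment system. A building is \emph{thick} if every panel lies in at least three chambers. A subset $J\subseteq S$ is \emph{spherical} if the group $W_J=\langle J\rangle$ is finite, and \emph{connected} if its Coxeter diagram is nonempty and connected. For connected spherical $J$, put
\[
 h_J=\begin{cases}
 |J|+1&\text{if $J$ has type $D_n$ ($n\ge4$) or $E_6$,}\\
 |J|+2&\text{otherwise,}
 \end{cases}
\]
and let $h(W,S)$ be the largest of these numbers.

\begin{theorem}[See Theorems~\ref{thm-main} and~\ref{thm:sharp}]\label{thm:intro-main}
Every building $\Delta$ of type $(W,S)$ satisfies $h(\Delta)\le h(W,S)$. If $\Delta$ is thick, then
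\[
 h(\Delta)=h(W,S).
\]
\end{theorem}

Thus the Helly number of a thick building depends only on its diagram. No group action or local finiteness is assumed, and $W$ need not be finite or affine. For example, a thick right-angled building has Helly number $3$, whatever its rank. The same threshold works for infinite families of simplices (Proposition~\ref{prop:infinite}).

For the buildings attached to reductive groups, the answer is as follows.

\begin{theorem}[See Corollaries~\ref{cor:spherical} and~\ref{cor:affine}]\label{thm:intro-table}
Let $\Delta$ be a thick building of spherical type $X_r$ or of affine type $\widetilde X_r$, with any apartment system. Then $h(\Delta)$ is given by the table
\[
\begin{array}{c|cccccccc}
 X_r&A_r&B_r,\,C_r&D_r\ (r\ge4)&E_6&E_7&E_8&F_4&G_2\\ \hline
 h(\Delta)&r+2&r+2&r+1&7&9&10&6&4
\end{array}
\]
\end{theorem}

Theorem~\ref{thm:KKMT} is the case $\widetilde A_{m-1}$, and Klyachko's theorem is the case $A_{m-1}$. Neither is used in the proof.

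The main tool is the finite set $M$ of images of a point $y$ of the building under the retractions onto an apartment $A$. We identify $A$ with the Tits cone, so that each point $x$ of $A$ defines a linear function on $M$. We show that points $x_0,\dots,x_k$ of $A$ share an apartment with $y$ exactly when their linear functions have a common minimizer in $M$ (Proposition~\ref{prop:criterion}).

Given a minimal family $y,x_0,\dots,x_k$ that lies in no apartment, we then find a point in the convex hull of the $x_j$ at which an irreducible finite root system of rank at least $k$ vanishes. If $k$ is as large as the diagram allows, this root system contains the edge directions of a $k$-simplex. That is impossible in types $D$ and $E_6$, which explains the two exceptions.

\subsection*{Related Work}
The closest results are those of \cite{KKMT} and \cite{Ts}. Using toric principal bundles, Tsvelikhovskiy \cite{Ts} proved the bound $r+2$ for the spherical building of a complex reductive group of semisimple rank $r$. He showed that it is attained in types $A$, $B$, $C$, $E_7$, $E_8$, $F_4$ and $G_2$, and obtained $r+1\le h\le r+2$ in types $D_r$ and $E_6$. For these particular buildings, our contribution is the upper bound $r+1$ in the last two types. Jafari and Kaveh \cite{JK} generalize Klyachko's theorem in another direction, to matroids.

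The set $M$ is not new. In the spherical case it is a Coxeter matroid in the sense of Gelfand and Serganova \cite{GS}, and its construction by retractions appears in \cite[Chapter~7]{BGW} and \cite{Bo}. The positivity property \eqref{eq:positive} below is familiar from that theory and from Behrend's complementary polyhedra \cite{Be}. Proposition~\ref{prop:criterion} is akin to the theorems that convex spherical or flat subsets of spherical or Euclidean buildings lie in apartments; see \cite[Proposition~3.9.1]{KL} and \cite{AHL}.

\subsection*{Organization of the Paper}
Section~\ref{sec:review} lists the standard facts that we use. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:sharp}. Section~\ref{sec:groups} applies the result to parabolic subgroups, Bruhat-Tits buildings and toric principal bundles.

\section{Buildings and the Tits Cone: Review}\label{sec:review}

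\subsection{The Tits cone}
Fix a finite-dimensional real vector space $V$ with a nondegenerate symmetric bilinear form, and linearly independent vectors $\alpha_s\in V$, $s\in S$, such that
\[
 (\alpha_s,\alpha_t)=-\cos(\pi/m_{st}),
\]
where $m_{st}$ is the order of $st$. For instance, if $V_0$ is the standard reflection representation, one can take $V_0\oplus V_0^*$ with the form $(v,v')+\xi(v')+\xi'(v)$. If $W$ is finite, we take $V=V_0$, which is Euclidean.

For a unit vector $\alpha$, let $s_\alpha(x)=x-2(\alpha,x)\alpha$. The group $W$ acts on $V$, with $s$ acting as $s_{\alpha_s}$. Put $\Phi_J=W_J\{\alpha_s:s\in J\}$. The elements of $\Phi=\Phi_S$ are the \emph{roots}. We regard a root $\alpha$ also as the function $(\alpha,\cdot)$, whose kernel is the \emph{wall} of $\alpha$. The \emph{components} of a set of roots are its connected components for the relation of being non-orthogonal.

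Let $C=\{\lambda\in V:(\alpha_s,\lambda)\ge0\text{ for all }s\}$. The sets $wC$ are the \emph{chambers}, and their union is the \emph{Tits cone} $T$. We call a root positive on a chamber if it is positive on its interior. For $\lambda\in C$ and $x\in T$, write
\[
 J(\lambda)=\{s\in S:(\alpha_s,\lambda)=0\},\qquad
 \Phi_x=\{\alpha\in\Phi:(\alpha,x)=0\}.
\]
The cone $T$ is the preimage of the usual Tits cone under the equivariant surjection $V\to V_0^*$. It therefore has the following properties; see \cite[Chapters~2 and~3]{AB}.

\begin{itemize}
\item[(T1)] $T$ is a convex cone, equal to $V$ if $W$ is finite. Each $W$-orbit in $T$ meets $C$ once, and the stabilizer of $\lambda\in C$ is $W_{J(\lambda)}$.
\item[(T2)] Two points of $T$ are strictly separated by only finitely many walls.
\item[(T3)] For $\lambda\in C$, the components of $\Phi_{w\lambda}$ are the sets $w\Phi_J$, where $J$ is a connected component of $J(\lambda)$. The set $\Phi_J$ is finite exactly when $J$ is spherical, and then the form is positive definite on its span.
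\item[(T4)] A minimal gallery crosses each wall separating its ends once, and crosses no other wall. If both ends contain $x$, then all its chambers do. If $c$ is nearest to $c'$ among the chambers containing $x$, then no wall through $x$ separates $c$ from $c'$.
\end{itemize}

\subsection{Points, retractions and apartments}
Let $\Delta$ be a building of type $(W,S)$ with Weyl distance $\delta$. A \emph{point} of $\Delta$ is a pair $(\sigma,\lambda)$, where $\lambda\in C$ and $\sigma$ is a possibly empty simplex of cotype $J(\lambda)$. We call $\sigma$ the \emph{carrier} of the point. A point lies in a chamber or an apartment if its carrier does. Every simplex is a carrier, so we may work with points instead of simplices. Type-preserving maps act on points through their carriers.

By (T1), the map $(wW_{J(\lambda)},\lambda)\mapsto w\lambda$ identifies the points of the Coxeter complex with $T$. Hence the points of any apartment are identified with $T$, uniquely up to the action of $W$. In particular, the bilinear form and positive linear combinations make sense in each apartment.

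We use the following facts from \cite[Chapters~4 and~5]{AB}.

\begin{itemize}
\item[(B1)] Between any two apartments there is a type-preserving isomorphism that is the identity on their intersection. The projection $\sigma\tau=\operatorname{proj}_\sigma\tau$ has $\sigma$ as a face and lies in every apartment containing $\sigma$ and $\tau$. In such an apartment it is the carrier of $x+\varepsilon x'$, where $x,x'$ have carriers $\sigma,\tau$ and $\varepsilon>0$ is small.
\item[(B2)] For a chamber $c$ of an apartment $A$, the retraction $\rho_{A,c}:\Delta\to A$ preserves types and $\delta(c,\cdot)$, and does not increase gallery distances. It maps each apartment containing $c$ isomorphically onto $A$.
\item[(B3)] Among the chambers containing a given panel of cotype $s$, there is a unique chamber $e$ nearest to a given chamber $d$. Each of the others, $c$, satisfies $\delta(c,d)=s\,\delta(e,d)$.
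\item[(B4)] A set of chambers that is $\delta$-isometric to a subset of $W$ lies in an apartment \cite[Theorem~5.73]{AB}. In particular, a half-apartment and any chamber having a panel in its boundary wall lie in a common apartment; see \cite[Section~3]{AVM}.
\end{itemize}

For points $x,y$ of $\Delta$, let $\langle y,x\rangle$ be the number $(y,x)$ computed in an apartment containing both. By (B1), it is well defined and invariant under type-preserving automorphisms.

\begin{definition}
A finite family of simplices, or of points, is \emph{critical} if it lies in no apartment, while each of its proper subfamilies lies in one.
\end{definition}

A critical family has at least three members. We have $h(\Delta)\le h$ if and only if every critical family has at most $h$ members.

\section{A Helly Theorem for Buildings of Finite Rank}\label{sec:upper}

\begin{theorem}\label{thm-main}
Let $\Delta$ be a building of type $(W,S)$. Every critical family in $\Delta$ has at most $h(W,S)$ members.
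\end{theorem}

The proof has three steps. The first translates the existence of a common apartment into convex geometry. The second attaches a finite root system to a critical family. The third examines the case in which the family is as large as the second step permits.

\subsection{Step 1: A Criterion for a Common Apartment}
Fix a point $y$ of $\Delta$ and an apartment $A$, which we identify with $T$. For a chamber $c$ of $A$, put
\[
 \mu_c=\rho_{A,c}(y)\in T,
 \qquad\text{and let}\qquad
 M=\{\mu_c: c\text{ a chamber of }A\}.
\]
The set $M$ is finite. Indeed, let $d$ be a chamber containing $y$ and fix a chamber $c_0$ of $A$. By (B2), each $\rho_{A,c}(d)$ is at most as far from $c_0$ as $d$ is, and $A$ has only finitely many such chambers.

\begin{lem}\label{lem:wall}
Let $c,c'$ be distinct adjacent chambers of $A$, and let $\alpha$ be the root that is positive on $c$ and negative on $c'$. Let $d$ be a chamber containing $y$, and let $e$ be the chamber on the panel $c\cap c'$ nearest to $d$.
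\begin{enumerate}
\item If $e\in\{c,c'\}$, then $\mu_{c'}=\mu_c$.
\item Otherwise $\mu_{c'}=s_\alpha\mu_c$, and $\alpha$ is negative on $\rho_{A,c}(d)$.
\end{enumerate}
In particular, if $\mu_{c'}\ne\mu_c$, then $(\alpha,\mu_c)<0$ and $\mu_{c'}-\mu_c$ is a positive multiple of $\alpha$.
\end{lem}

\begin{proof}
Identify the chambers of $A$ with elements of $W$. Then $c'=cs$ for some $s\in S$, $s_\alpha=csc^{-1}$, and $\rho_{A,c}(d)=c\,\delta(c,d)$.

In case (1), (B3) gives $\delta(c',d)=s\,\delta(c,d)$, so the two retractions agree on $d$. In case (2), it gives $\delta(c',d)=\delta(c,d)=w$, with $sw$ shorter than $w$. Hence $\rho_{A,c'}(d)=csw=s_\alpha\rho_{A,c}(d)$, and $\rho_{A,c}(d)=cw$ is nearer to $c'$ than to $c$. The last assertion follows because $\mu_c$ lies in $\rho_{A,c}(d)$.
\end{proof}

Summing along a minimal gallery, we obtain for any two chambers $c,c'$ of $A$
\begin{equation}\label{eq:positive}
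 \mu_{c'}-\mu_c=\sum_\alpha t_\alpha\alpha,\qquad t_\alpha\ge0,
\end{equation}
where $\alpha$ runs over the roots positive on $c$ and negative on $c'$. For $x\in T$, define
\[
 f(x)=\min_{\mu\in M}(\mu,x),\qquad M_x=\{\mu\in M:(\mu,x)=f(x)\}.
\]
Since $M$ is finite, for all $x$ sufficiently close to a given $z\in T$ we have
\begin{equation}\label{eq:local}
 M_x=\{\text{minimizers of }(\cdot,x-z)\text{ on }M_z\}\subseteq M_z.
\end{equation}

\begin{lem}\label{lem:min}
For $x\in T$, we have $M_x=\{\mu_c:x\in c\}$ and $f(x)=\langle y,x\rangle$.
\end{lem}

\begin{proof}
If $x\in c$, then every root in \eqref{eq:positive} is nonnegative at $x$, so $\mu_c\in M_x$. Applying $\rho_{A,c}$ to an apartment containing $c$ and $y$ gives $\langle y,x\rangle=(\mu_c,x)=f(x)$.

Conversely, let $\mu_{c'}\in M_x$, and let $c$ be the chamber of $A$ containing $x$ that is nearest to $c'$. By (T4), every root in \eqref{eq:positive} is strictly positive at $x$. Since $(\mu_{c'}-\mu_c,x)=0$, all $t_\alpha$ vanish and $\mu_{c'}=\mu_c$.
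\end{proof}

\begin{prop}\label{prop:criterion}
Let $x_0,\dots,x_k$ be points of $A$. Then $y,x_0,\dots,x_k$ lie in a common apartment if and only if
\[
 M_{x_0}\cap\dots\cap M_{x_k}\ne\varnothing.
\]
\end{prop}

\begin{proof}
Suppose that an apartment $A'$ contains all these points. By repeated use of (B1), there are $t_j>0$ such that the point $x=\sum t_jx_j$ of $A$ lies in $A'$. An isomorphism $A\to A'$ fixing $A\cap A'$ shows that $x=\sum t_jx_j$ holds in $A'$ as well. Computing $\langle y,\cdot\rangle$ in $A'$ gives $f(x)=\sum t_jf(x_j)$. Hence any $\mu\in M_x$ satisfies
\[
 \sum_j t_j\bigl((\mu,x_j)-f(x_j)\bigr)=0.
\]
All terms are nonnegative, so $\mu$ lies in every $M_{x_j}$.

For the converse we let the apartment vary. Consider the triples $(A,c,d)$, where $A$ is an apartment containing all $x_j$, $c$ is a chamber of $A$, $d$ is a chamber containing $y$, and
\begin{equation}\label{eq:triple}
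 \langle\rho_{A,c}(y),x_j\rangle=\langle y,x_j\rangle\qquad(0\le j\le k).
\end{equation}
By Lemma~\ref{lem:min}, condition \eqref{eq:triple} says that $\mu_c\in\bigcap_jM_{x_j}$, computed in $A$. Thus such triples exist. Choose one with the gallery distance from $c$ to $d$ minimal. It suffices to show that $c=d$.

Suppose not, and let $e$ be the chamber following $c$ in a minimal gallery from $c$ to $d$. Then $e$ is the chamber on the panel $c\cap e$ nearest to $d$. If $e$ lies in $A$, then $\mu_e=\mu_c$ by Lemma~\ref{lem:wall}(1), and the triple $(A,e,d)$ contradicts minimality.

So $e$ is not in $A$. Let $c'$ be the second chamber of $A$ on the panel $c\cap e$, and let $\alpha$ be positive on $c$ and negative on $c'$. By Lemma~\ref{lem:wall}(2), we have $\mu_{c'}=s_\alpha\mu_c$, and the wall of $\alpha$ separates $c$ from $\rho_{A,c}(d)$. By minimality, $d$ is nearest to $c$ among the chambers containing $y$. Applying (B2) to an apartment containing $c$ and $d$, we see that $\rho_{A,c}(d)$ is nearest to $c$ among the chambers of $A$ containing $\mu_c$. By (T4), $\mu_c$ is not on the wall of $\alpha$. Therefore $\mu_{c'}-\mu_c$ is a positive multiple of $\alpha$.

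Since $\mu_c\in M_{x_j}$, it follows that $(\alpha,x_j)\ge0$. Thus $c$ and all $x_j$ lie in the half-apartment $H=\{\alpha\ge0\}$ of $A$. By (B4), some apartment $A'$ contains $H$ and $e$. The isomorphism $\rho_{A,c}:A'\to A$ fixes $H$ and sends $\rho_{A',c}(y)$ to $\rho_{A,c}(y)$. Hence $(A',c,d)$ also satisfies \eqref{eq:triple}. This is a minimal triple whose apartment contains $e$, which we have already excluded.
\end{proof}

\subsection{Step 2: The Finite Root System of a Critical Family}
We need two lemmas. The first is a form of a known finiteness property of Coxeter groups; compare \cite{De}.

\begin{lem}\label{lem:finite}
Let $z$ lie in the open segment between $x,x'\in T$. If a component $\Psi$ of $\Phi_z$ contains a root that is nonzero at $x$, then $\Psi$ is finite.
\end{lem}

\begin{proof}
Let $\Psi'$ be the set of roots in $\Psi$ that are nonzero at $x$. Their walls strictly separate $x$ from $x'$, so $\Psi'$ is finite by (T2). Let $\Psi''\supseteq\Psi'$ be the set of roots in $\Psi$ that are non-orthogonal to some root of $\Psi'$.

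If $\beta\in\Psi\setminus\Psi'$ is not orthogonal to $\alpha\in\Psi'$, then $s_\alpha\beta\in\Psi$ and
\[
 (s_\alpha\beta,x)=-2(\alpha,\beta)(\alpha,x)\ne0.
\]
Thus $\beta\in s_\alpha\Psi'$. It follows that $\Psi''$ is finite and lies in the span of $\Psi'$. Every root of $\Psi\setminus\Psi''$ is orthogonal to $\Psi'$, hence to $\Psi''$. As $\Psi$ is connected, $\Psi=\Psi''$.
\end{proof}

For $z\in T$, let $N_z$ be the set of roots parallel to the difference of two distinct elements of $M_z$. Clearly $N_z\subseteq\Phi_z$. By Lemmas~\ref{lem:wall} and~\ref{lem:min} and (T4), any two elements of $M_z$ are joined by a sequence in $M_z$ in which each term is the reflection of the previous one in a root of $N_z$. We call such a sequence a \emph{chain} in $M_z$.

\begin{lem}\label{lem:product}
Let $N$ be a component of $N_z$ that lies in a finite component of $\Phi_z$. Let $L$ be its span and $p:V\to L$ the orthogonal projection. Then
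\[
 M_z=Q+Q',\qquad\text{where } Q=p(M_z),\quad Q'=(1-p)(M_z).
\]
Every root of $N$ is parallel to the difference of two distinct points of $Q$, and all points of $Q$ have the same length.
\end{lem}

\begin{proof}
By (T3), the space $L$ is positive definite, so $p$ is defined, and the group $\Gamma$ generated by the $s_\alpha$, $\alpha\in N$, is finite. It fixes $L^\perp$ pointwise, and $L^\perp$ contains $z$ and $N_z\setminus N$.

Let $c,c'$ be chambers containing $z$, with interior points $v,v'$. Choose $w\in\Gamma$ maximizing $(v,wv')$, and put $c''=wc'$. This chamber contains $z$. For $\alpha\in N$, the inequality $(v,s_\alpha wv')\le(v,wv')$ gives $(\alpha,v)(\alpha,wv')\ge0$. So no root of $N$ separates $c$ from $c''$. No root of $N_z\setminus N$ separates $c'$ from $c''$, since $w$ fixes these roots.

Along a minimal gallery between two chambers containing $z$, each nonzero change of $\mu$ is parallel to a root of $N_z$ separating the ends. Hence $\mu_{c''}-\mu_c\in L^\perp$ and $\mu_{c''}-\mu_{c'}\in L$. That is,
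\[
 p(\mu_c)+(1-p)(\mu_{c'})=\mu_{c''}\in M_z.
\]
This proves $M_z=Q+Q'$.

If $\mu-\mu'$ is parallel to a root of $N$, then it equals $p(\mu)-p(\mu')$, which gives the second assertion. Finally, a reflection in a root of $L$ or of $L^\perp$ preserves the length of $p(\mu)$, so this length is constant along chains.
\end{proof}

Now let $y,x_0,\dots,x_k$ be a critical family of points, so that $k\ge1$. We apply the above to $y$ and an apartment $A$ containing $x_0,\dots,x_k$. By Proposition~\ref{prop:criterion}, we have $\bigcap_jM_{x_j}=\varnothing$, while for each $i$ there is
\[
 \nu_i\in\bigcap_{j\ne i}M_{x_j}.
\]
In particular, $\varepsilon_i=(\nu_i,x_i)-f(x_i)$ is positive. If $\sum a_jx_j=0$, then pairing with $\nu_i-\nu_l$ gives $a_i\varepsilon_i=a_l\varepsilon_l$, so all $a_j$ have the same sign. Hence the $x_j$ are affinely independent. Let $P\subseteq T$ be the $k$-simplex with these vertices, and let $P^\circ$ be its relative interior.

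Suppose that $b=\sum t_jx_j$ is a point of $P$ with barycentric coordinate $t_i=0$. Then $\nu_i$ minimizes every term $t_j(\cdot,x_j)$ on $M$. Consequently,
\begin{equation}\label{eq:boundary}
 \nu_i\in M_b=\bigcap_{j:\,t_j>0}M_{x_j}.
\end{equation}

\begin{prop}\label{prop:rank}
There are $z\in P^\circ$ and a component $N$ of $N_z$ with the following properties: $N$ lies in a finite component $\Psi$ of $\Phi_z$, and the orthogonal projection $p$ onto the span $L$ of $N$ is injective on the affine hull of $P$. In particular,
\[
 k\le\dim L\le\operatorname{rank}\Psi.
\]
\end{prop}

\begin{proof}
Call a pair $(z,N)$ \emph{admissible} if $z\in P^\circ$ and $N$ is a component of $N_z$ containing a root that is nonzero at some $x_j$. The segment from $x_j$ to $z$ extends beyond $z$ inside $P$. So, by Lemma~\ref{lem:finite}, such an $N$ lies in a finite component of $\Phi_z$.

Admissible pairs exist. Otherwise, following chains shows that for every $z\in P^\circ$ all elements of $M_z$ define the same function on $P$. By \eqref{eq:local}, this function depends on $z$ in a locally constant way, so it is independent of $z$. Then a single $\mu\in M$ agrees with $f$ on $P^\circ$, and hence on $P$. This contradicts $\bigcap_jM_{x_j}=\varnothing$.

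Choose an admissible pair $(z,N)$ whose span $L$ has the largest possible dimension. Suppose that a nonzero vector $v$ parallel to $P$ is orthogonal to $L$. Write $P\cap(z+\R v)=[b,b']$, and consider
\[
 Z=\{x\in[b,b']:N\subseteq N_x\}.
\]
This set contains $z$, and it is closed by \eqref{eq:local}.

Let $z'\in Z$ be different from $b$ and $b'$, so that $z'\in P^\circ$. The component of $N_{z'}$ containing $N$ forms an admissible pair with $z'$. By maximality, its span is $L$. Lemma~\ref{lem:product} gives $M_{z'}=Q+Q'$ with $Q\subseteq L$ and $Q'\subseteq L^\perp$, and each root of $N$ is parallel to the difference of two distinct points of $Q$. Since $v\perp L$, formula \eqref{eq:local} shows that for small $|t|$
\[
 M_{z'+tv}=Q+Q''\qquad\text{with }\varnothing\ne Q''\subseteq Q'.
\]
Thus $z'+tv\in Z$. It follows that $Z=[b,b']$.

In particular, $N\subseteq N_b\cap N_{b'}$. Since $z\in P^\circ$, each vertex $x_j$ occurs with positive coefficient in $b$ or in $b'$. By \eqref{eq:boundary}, we get $N\subseteq N_{x_j}\subseteq\Phi_{x_j}$ for all $j$. This contradicts admissibility, so no such $v$ exists.
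\end{proof}

\subsection{Step 3: The Extremal Case}
Let $r$ be the largest cardinality of a connected spherical subset of $S$. By (T3), every finite component of any $\Phi_x$, $x\in T$, has rank at most $r$. Hence Proposition~\ref{prop:rank} gives $k\le r$. We keep its notation.

\begin{prop}\label{prop:simplex}
If $k=r$, then $\Psi$ has rank $r$, and $Q=p(M_z)$ is the vertex set of an $r$-simplex whose edges are all parallel to roots of $\Psi$.
\end{prop}

\begin{proof}
We have $r=k\le\dim L\le\operatorname{rank}\Psi\le r$. So $\Psi$ spans $L$, and $p$ maps the affine hull of $P$ bijectively onto $L$, with $p(z)=0$. By Lemma~\ref{lem:product}, the set $Q$ affinely spans $L$, and its points have a common nonzero length.

We first show that every $a\in Q$ is of the form $p(\nu_i)$. Let $v$ be the vector parallel to $P$ with $p(v)=-a$. Put $x(t)=z+tv$, and let $t_1>0$ be such that $x(t_1)$ is on the boundary of $P$. We claim that
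\begin{equation}\label{eq:ray}
 p(M_{x(t)})=\{a\}\qquad(0<t\le t_1).
\end{equation}
For $a'\in Q$ we have $(a',v)=-(a',a)$. As all points of $Q$ have the same length, this is minimal only for $a'=a$. Thus \eqref{eq:ray} holds for small $t$, by \eqref{eq:local} and Lemma~\ref{lem:product}. By \eqref{eq:local}, the set of $t$ for which it holds is open in $(0,t_1]$. So if \eqref{eq:ray} fails, there is a smallest $t>0$ at which it does. Put $x=x(t)$.

By (T2), some chamber $c_0$ contains both $x$ and a point $x(t')$ with $0<t'<t$. Then $p(\mu_{c_0})=a$. Some other chamber $c$ containing $x$ has $p(\mu_c)\ne a$. Follow a minimal gallery from $c_0$ to $c$ up to the first step at which the projection changes. By Lemma~\ref{lem:wall} and (T4), this step replaces a point $\mu\in M$ by $s_\alpha\mu$, where $\alpha$ is positive on $c_0$ and
\[
 p(\mu)=a,\qquad(\alpha,\mu)<0,\qquad(\alpha,x)=0,\qquad\alpha\notin L^\perp.
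\]
Since $\alpha$ is nonnegative at $x(t')$ and zero at $x(t)$, we have $(\alpha,z)\ge0$.

Now consider the point $q=x+t\mu$. It lies in $T$, because $T$ is a convex cone containing $x$ and $\mu$. Moreover,
\[
 p(q)=-ta+ta=0,\qquad(\alpha,q)=t(\alpha,\mu)<0.
\]
In particular, $\alpha\notin L$. Every root of $\Phi_z$ lies in $L$ or in $L^\perp$, so $\alpha\notin\Phi_z$, and therefore $(\alpha,z)>0$. Hence $\alpha$ vanishes at a point $u$ of the open segment from $z$ to $q$. The roots of $\Psi$ vanish at $z$ and at $q$, so they too belong to $\Phi_u$. As $\alpha\notin L^\perp$, the set $\Psi\cup\{\alpha\}$ lies in a single component of $\Phi_u$. This component is finite by Lemma~\ref{lem:finite}, and it has rank at least $r+1$ because $\alpha\notin L$. This contradicts the definition of $r$ and proves \eqref{eq:ray}.

By \eqref{eq:boundary}, the set $M_{x(t_1)}$ contains some $\nu_i$, so $a=p(\nu_i)$. Consequently $|Q|\le r+1$. Since $Q$ affinely spans $L$, it is the vertex set of an $r$-simplex.

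Finally, let $a,a'\in Q$ be distinct. Choose $v$ parallel to $P$ such that the minimizers of $(\cdot,p(v))$ on $Q$ are exactly $a$ and $a'$. For small $t>0$, the set $M_{z+tv}\subseteq M_z$ projects onto $\{a,a'\}$. Some step of a chain in $M_{z+tv}$ changes the projection from $a$ to $a'$. This step is parallel to a root of $N_z$ that is not orthogonal to $L$, and so belongs to $N$. Thus $a'-a$ is parallel to a root of $N\subseteq\Psi$.
\end{proof}

\begin{lem}\label{lem:DE}
Let $\Psi$ be a root system of rank $r$ and of type $D_r$ $(r\ge4)$ or $E_6$. No $r$-simplex has all its edges parallel to roots of $\Psi$.
\end{lem}

\begin{proof}
Suppose that $a_0,\dots,a_r$ are the vertices of such a simplex. Non-parallel roots of $\Psi$ make an angle of at least $\pi/3$. So every triangular face is equilateral, and the simplex is regular. Rescale the roots and the simplex so that all roots and edges have squared length $2$. Then the vectors $\beta_i=a_i-a_0$, $1\le i\le r$, are roots with $(\beta_i,\beta_j)=1$ for $i\ne j$.

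Their Gram determinant is $r+1$. In type $E_6$, the root lattice has Gram determinant $3$. This would give $7=3n^2$, where $n$ is the index of the sublattice generated by the $\beta_i$, which is impossible.

In type $D_r$, the roots are the vectors $\pm e_i\pm e_j$. The supports of the $\beta_i$ are then $r$ two-element subsets of $\{1,\dots,r\}$, any two of which share exactly one element. Four or more such subsets must have an element in common. But only $r-1$ two-element subsets contain a given element.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm-main}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take a critical family of $k+2$ simplices, and choose points $y,x_0,\dots,x_k$ having them as carriers. By Proposition~\ref{prop:rank}, we have $k\le r$. If $k<r$, then $k+2\le r+1\le h(W,S)$.

If $k=r$, then by (T3) and Proposition~\ref{prop:simplex} we have $\Psi=w\Phi_J$ for a connected spherical set $J$ with $|J|=r$. By the same proposition and Lemma~\ref{lem:DE}, the type of $J$ is neither $D_r$ with $r\ge4$ nor $E_6$. Hence $k+2=h_J\le h(W,S)$.
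\end{proof}

The criterion of Step 1 also removes the finiteness assumption on the family.

\begin{prop}\label{prop:infinite}
Let $\mathcal S$ be any family of simplices of $\Delta$. If every subfamily with at most $h(W,S)$ members lies in an apartment, then so does $\mathcal S$.
\end{prop}

\begin{proof}
We may assume that $\mathcal S$ is nonempty. By Theorem~\ref{thm-main}, every finite subfamily lies in an apartment. Among the iterated projections $(\cdots(\sigma_1\sigma_2)\cdots)\sigma_n$ of members of $\mathcal S$, choose one, $\tau$, of largest dimension. Then $\tau\sigma=\tau$ for every $\sigma\in\mathcal S$. Fix a chamber $d$ containing $\tau$, and a point $y$ with carrier $d$.

Let $\mathcal F\subseteq\mathcal S$ be finite, and let $A$ be an apartment containing $\mathcal F$ and $\sigma_1,\dots,\sigma_n$. Then $A$ contains $\tau$. Let $x$ be a point with carrier $\sigma\in\mathcal F$. By (B1), the equality $\tau\sigma=\tau$ implies that every wall through $\tau$ contains $x$. So the stabilizer of $\tau$ in $W$ fixes $x$. All chambers $\rho_{A,c}(d)$ contain $\tau$, so $M$ lies in one orbit of this stabilizer. Hence $M_x=M$. By Proposition~\ref{prop:criterion}, some apartment contains $\mathcal F$ and $d$. It then contains the chambers $\sigma d$ for $\sigma\in\mathcal F$.

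Thus any three of the chambers $\sigma d$, $\sigma\in\mathcal S$, lie in an apartment. If $e_0$ is one of these chambers, it follows that $e\mapsto\delta(e_0,e)$ maps the set of all of them isometrically into $W$. By (B4) they lie in one apartment, and this apartment contains $\mathcal S$.
\end{proof}

\section{Sharpness for Thick Buildings}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Every thick building of type $(W,S)$ contains a critical family with $h(W,S)$ members.
\end{theorem}

We construct the families in spherical buildings, and then transfer them to $\Delta$ through links. In rank one an apartment is a pair of vertices, so any three vertices form a critical family. Rank two is covered by the following example.

\begin{example}\label{ex:polygon}
Consider a thick generalized $m$-gon with $3\le m<\infty$. This is a bipartite graph of diameter $m$ and girth $2m$, and its apartments are the $2m$-cycles. Let $\gamma$ be a geodesic of length $m-1$ with ends $u$ and $v$. Choose distinct neighbours $u_1,u_2$ of $u$ and distinct neighbours $v_1,v_2$ of $v$, none of them on $\gamma$.

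Each $u_i$ is at distance $m$ from $v$, and hence at distance $m-1$ from $v_1$ and $v_2$. The two geodesics from $v$ to $u_i$ through $v_1$ and $v_2$ form an apartment containing $u_i,v_1,v_2$. By symmetry, each triple $u_1,u_2,v_j$ lies in an apartment too.

Geodesics of length less than $m$ are determined by their ends. So an apartment containing all four vertices would contain $u$ and $v$, and then $\gamma$. The vertex $u$ would have three neighbours in it. Hence $u_1,u_2,v_1,v_2$ form a critical family.
\end{example}

By a theorem of Tits, every thick irreducible spherical building of rank at least three is Moufang. We use the following consequences; see \cite[Chapter~7]{AB} or \cite[Chapter~11]{We}. Given an apartment $A=V$, there are nontrivial groups $U_\alpha$, $\alpha\in\Phi$, of type-preserving automorphisms such that:
\begin{itemize}
\item[(M1)] $U_\alpha$ fixes the half-apartment $\{\alpha\ge0\}$ pointwise.
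\item[(M2)] For $1\ne u\in U_{-\alpha}$, there are $u',u''\in U_\alpha$ such that $u'uu''$ preserves $A$ and acts on it as $s_\alpha$.
\item[(M3)] If $\alpha\ne\pm\beta$ and no root has the form $a\alpha+b\beta$ with $a,b>0$, then $U_\alpha$ and $U_\beta$ commute.
\end{itemize}

In types $E_7$ and $E_8$, the next proof uses root subsystems in the way that \cite{Ts} uses reductive subgroups over $\mathbb C$.

\begin{prop}\label{prop:moufang}
Let $\Delta$ be a thick irreducible spherical building of rank $n\ge3$ whose diagram is a path or has type $E_7$ or $E_8$. Then $\Delta$ contains a critical family with $n+2$ members.
\end{prop}

\begin{proof}
There is a basis $\beta_1,\dots,\beta_n$ of $V$ consisting of roots such that:
\begin{enumerate}
\item[(i)] $(\beta_i,\beta_j)<0$ if $|i-j|=1$, and $(\beta_i,\beta_j)=0$ if $|i-j|>1$;
\item[(ii)] for $i\ne j$, no root has the form $a\beta_j-b\beta_i$ with $a,b>0$.
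\end{enumerate}
If the diagram is a path, take the simple roots. In types $E_7$ and $E_8$, take the roots of the extended Dynkin diagram, omitting the one that forms the arm of length one. They form a diagram of type $A_7$ or $A_8$. Here (ii) holds because $\beta_j$ and $-\beta_i$ make an angle of at most $\pi/2$, while distinct roots make an angle of at least $\pi/3$.

Define $\lambda_0\in V$ by $(\beta_1,\lambda_0)=1$ and $(\beta_j,\lambda_0)=0$ for $j>1$. Put $\lambda_j=s_{\beta_j}\lambda_{j-1}$. By (i) and induction,
\[
 \lambda_j=\lambda_{j-1}-t_j\beta_j\quad\text{with }t_j>0,
 \qquad s_{\beta_j}\lambda_i=\lambda_i\quad\text{for }i\le j-2.
\]
In particular, $\lambda_0,\dots,\lambda_n$ are the vertices of an $n$-simplex.

Choose $1\ne u_j\in U_{-\beta_j}$, and define points of $\Delta$ by $y_0=\lambda_0$ and $y_j=u_jy_{j-1}$. We claim that
\begin{equation}\label{eq:simplex-support}
 \langle y_j,x\rangle=\min_{0\le i\le j}(\lambda_i,x)\qquad(x\in V).
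\end{equation}
This is clear for $j=0$. Let $j\ge1$. The group $U_{\beta_j}$ fixes $y_0$ by (M1), and it commutes with $u_1,\dots,u_{j-1}$ by (ii) and (M3). So it fixes $y_{j-1}$.

If $(\beta_j,x)\le0$, then $u_j$ fixes $x$, and $\langle y_j,x\rangle=\langle y_{j-1},x\rangle$. If $(\beta_j,x)\ge0$, take $u',u''\in U_{\beta_j}$ as in (M2) for $u=u_j$. Since $u'$ fixes $x$ and $u''$ fixes $y_{j-1}$, we get
\[
 \langle y_j,x\rangle=\langle u'u_ju''y_{j-1},x\rangle=\langle y_{j-1},s_{\beta_j}x\rangle.
\]
Thus the left side of \eqref{eq:simplex-support} is $s_{\beta_j}$-invariant, and on the half-space $\{\beta_j\le0\}$ it is unchanged when $j$ is replaced by $j-1$. The right side has the same two properties, because $s_{\beta_j}$ permutes $\lambda_0,\dots,\lambda_j$ and $(\lambda_j,x)\ge(\lambda_{j-1},x)$ on that half-space. The claim follows by induction.

Let $M$ be the set attached to $y=y_n$ and $A$. By Lemma~\ref{lem:min} and \eqref{eq:simplex-support}, its convex hull is the simplex with vertices $\lambda_0,\dots,\lambda_n$. As $M\subseteq W\lambda_0$ lies on a sphere, $M=\{\lambda_0,\dots,\lambda_n\}$. Let $x_i\in V$ be an inner normal vector of the facet opposite $\lambda_i$, so that $M_{x_i}=M\setminus\{\lambda_i\}$. The points $x_0,\dots,x_n$ lie in $A$. By Proposition~\ref{prop:criterion}, any $n$ of them share an apartment with $y$, but all $n+1$ do not. Hence $y,x_0,\dots,x_n$ is a critical family.
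\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose a connected spherical set $J$ with $h_J=h(W,S)$. If $J$ has type $D_n$ with $n\ge4$ or type $E_6$, replace it by a subdiagram of type $A_{n-1}$ or $A_5$, respectively. This does not change $h_J$. By the classification of finite Coxeter groups, $J$ is now a path or has type $E_7$ or $E_8$, and $h_J=|J|+2$.

Let $\tau$ be a simplex of cotype $J$. Its link is a thick spherical building of type $(W_J,J)$. By the rank one case, Example~\ref{ex:polygon} or Proposition~\ref{prop:moufang}, the link contains a critical family of $h_J$ simplices $\sigma_i$. The links of $\tau$ in the apartments containing $\tau$ form an apartment system of the link, and a spherical building has only one apartment system \cite[Chapter~4]{AB}. Hence the simplices $\sigma_i\cup\tau$ form a critical family in $\Delta$.
\end{proof}

Theorems~\ref{thm-main} and~\ref{thm:sharp} together prove Theorem~\ref{thm:intro-main}.

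\section{Interpretation in Terms of Reductive Groups}\label{sec:groups}

\subsection{Spherical buildings and parabolic subgroups}

\begin{cor}\label{cor:spherical}
A thick irreducible spherical building of rank $r$ has Helly number $r+1$ if its type is $D_r$ $(r\ge4)$ or $E_6$, and $r+2$ otherwise.
\end{cor}

\begin{proof}
Every proper connected subset $J\subset S$ has $h_J\le r+1\le h_S$, so $h(W,S)=h_S$.
\end{proof}

Let $G$ be an almost simple group over an arbitrary field $\Bbbk$, of $\Bbbk$-rank $r\ge1$. Its parabolic $\Bbbk$-subgroups form a thick spherical building, whose apartments correspond to the maximal $\Bbbk$-split tori \cite[Section~5]{Ti}. Thus a family of parabolic $\Bbbk$-subgroups shares a maximal $\Bbbk$-split torus as soon as any $r+2$ or fewer of them do. If the relative root system is $D_r$ with $r\ge4$ or $E_6$, then $r+1$ suffices. Neither number can be lowered.

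\subsection{Bruhat-Tits buildings and lattices}

\begin{cor}\label{cor:affine}
A thick irreducible affine building of dimension $r$, with any apartment system, has Helly number $r+1$ if its type is $\widetilde D_r$ $(r\ge4)$ or $\widetilde E_6$, and $r+2$ otherwise.
\end{cor}

\begin{proof}
In an affine building, a bounded subset of an apartment of the complete system lies in an apartment of any given system \cite[Theorem~11.43]{AB}. So the Helly number does not depend on the system, and Theorem~\ref{thm:intro-main} applies.

The diagram $\widetilde X_r$ has $r+1$ nodes, and its spherical subsets are the proper ones. Deleting a special node leaves $X_r$. This gives $h(W,S)=r+2$ outside types $\widetilde D_r$ and $\widetilde E_6$. In these two types, a connected subdiagram with $r$ nodes is obtained by deleting an end node, and it has type $D_r$ or $E_6$, respectively. Hence $h(W,S)=r+1$.
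\end{proof}

Let $K$ be a discretely valued field, and let $G$ be an almost simple $K$-group of $K$-rank $r\ge1$. Assume that $G$ is split, or that $K$ is complete with perfect residue field. Then $G$ has a Bruhat-Tits building \cite{BT}, which is a thick irreducible affine building of dimension $r$. By Corollary~\ref{cor:affine}, its Helly number is $r+1$ if the relative root system is $D_r$ with $r\ge4$ or $E_6$, and $r+2$ otherwise. For a reductive group, the reduced building and its apartments are products over the isotropic simple factors, so one takes the maximum over these factors.

\begin{example}
For $G=\operatorname{SL}_m$ we recover Theorem~\ref{thm:KKMT}. If $K$ is complete, the apartments given by bases form the complete system \cite[Section~11.8]{AB}. In that case Proposition~\ref{prop:infinite} extends Theorem~\ref{thm:KKMT} to infinite families of lattices.

For $G=\operatorname{Sp}_{2n}$, the self-dual lattices in $K^{2n}$ are vertices of the building, and the apartments come from symplectic bases. So finitely many self-dual lattices are adapted to a common symplectic basis provided that any $n+2$ or fewer of them are.
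\end{example}

\subsection{Implications for Toric Principal Bundles}
Let $G$ be an almost simple complex group, and let $h(G)$ be the Helly number of its spherical building. Tsvelikhovskiy \cite{Ts} proved that, for $d\ge2$, all toric principal $G$-bundles on $\mathbb P^d$ split equivariantly if and only if $d\ge h(G)$. The sufficiency of this condition is \cite[Corollary~6.5]{HK}. Corollary~\ref{cor:spherical} now gives the threshold in the remaining types.

\begin{cor}
Let $d\ge2$, and let $G$ be an almost simple complex group of rank $r$ and of type $D_r$ $(r\ge4)$ or $E_6$. All toric principal $G$-bundles on $\mathbb P^d$ split equivariantly if and only if $d\ge r+1$.
\end{cor}

\end{document}
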